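\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}
\newtheorem{clm}[thm]{Claim}

\newcommand\ex{\ensuremath{\mathrm{ex}}}
\newcommand\cB{{\mathcal B}}
\newcommand\cE{{\mathcal E}}
\newcommand\cF{{\mathcal F}}
\newcommand\cH{{\mathcal H}}
\newcommand\cM{{\mathcal M}}
\newcommand\cN{{\mathcal N}}
\newcommand\eps{\varepsilon}

\title{The Tur\'an number of Berge trees in hypergraphs\\ of large uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Write $n=pk+q$ with $0\le q<k$. Cheng, Gerbner, Hama Karim, Miao and Zhou proved that for $k>r$, the Tur\'an number of the Berge path with $k$ edges in $n$-vertex $r$-uniform hypergraphs is $p\binom kr+\binom qr$. We show that there is an absolute constant $r_0$ such that the same formula holds for \emph{every} tree with $k$ edges and every $n$, whenever $r\ge r_0$ and $k\ge r+2$. We also show that the extremal hypergraph is unique. The condition $k\ge r+2$ is best possible. As a consequence, the conjecture of Alon and Shikhelman and of Gerbner and Palmer on the number of cliques in graphs with a forbidden tree holds for all cliques of order at least $r_0$. For general trees, this was known only for cliques of order at least a constant times $\log k$.
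\end{abstract}

{\noindent{\bf Keywords}: Tur\'an number, Berge tree, Erd\H os--S\'os theorem, generalized Tur\'an number}

{\noindent{\bf AMS subject classifications:} 05C35, 05C65, 05C05}

\section{Introduction}

An \textit{$r$-graph} $\cH$ is a family $E(\cH)$ of distinct $r$-element subsets, called \textit{hyperedges}, of a finite vertex set $V(\cH)$. We write $e(\cH)$ for the number of hyperedges. The \textit{components} of $\cH$ are those of the graph formed by the pairs that lie in some hyperedge. The complete $r$-graph on $m$ vertices is $K_m^{(r)}$, and $pK_k^{(r)}\cup K_q^{(r)}$ consists of $p$ copies of $K_k^{(r)}$ and one copy of $K_q^{(r)}$, all vertex-disjoint.

\begin{defin}[Gerbner and Palmer \cite{GP}]
An $r$-graph $\cH$ contains a Berge-$F$, for a graph $F$, if the vertices of $F$ can be mapped to distinct vertices of $\cH$ and the edges of $F$ can be represented by distinct hyperedges, so that each edge is represented by a hyperedge containing the images of its two ends.
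\end{defin}

The \textit{Tur\'an number} $\ex_r(n,\textup{Berge-}F)$ is the largest size of an $n$-vertex $r$-graph that contains no Berge-$F$. Let $P_k$ be the path with $k$ edges. Gy\H ori, Katona and Lemons \cite{GKL} and Davoodi, Gy\H ori, Methuku and Tompkins \cite{DGMT} bounded $\ex_r(n,\textup{Berge-}P_k)$ by a linear function of $n$ that is attained under a divisibility condition. The exact value for $k\le r$ is due to Gy\H ori, Lemons, Salia and Zamora \cite{GLSZ}. The other range was completed recently.

\begin{thm}[Cheng, Gerbner, Hama Karim, Miao and Zhou \cite{CGHMZ}]\label{paths}
If $k>r\ge 3$ and $n=pk+q$ with $0\le q<k$, then $\ex_r(n,\textup{Berge-}P_k)=p\binom kr+\binom qr$.
\end{thm}

Later work on Berge paths \cite{LL,ZGZ} concerns connected hypergraphs. Here we consider arbitrary trees. For graphs, the passage from paths to trees is the Erd\H os--S\'os conjecture. It was proved in 2026 by the AI system GPT-6 Astra \cite[Appendix B.4]{AB}; see Riordan and Scott \cite{RS} and Wood \cite{Wo} for written accounts.

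\begin{thm}[Erd\H os--S\'os theorem \cite{AB,RS,Wo}]\label{es}
A graph of average degree greater than $k-1$ contains every tree with $k$ edges.
\end{thm}

By a reduction of Gerbner, Methuku and Palmer \cite{GMP}, Theorem \ref{es} implies the bound $\ex_r(n,\textup{Berge-}T)\le\frac nk\binom kr$ for every tree $T$ with $k\ge r+2$ edges. This determines the Tur\'an number when $k$ divides $n$. Trees that are small compared with $r$ were studied by Gy\H ori, Salia, Tompkins and Zamora \cite{GSTZ}. Our main result extends Theorem \ref{paths} to all trees, for all $n$, once the uniformity exceeds an absolute constant.

\begin{thm}\label{main}
There is an absolute constant $r_0$ with the following property. Let $r\ge r_0$, let $T$ be a tree with $k\ge r+2$ edges, and let $n=pk+q$ with $0\le q<k$. Then
\[
\ex_r(n,\textup{Berge-}T)=p\binom kr+\binom qr,
\]
and $pK_k^{(r)}\cup K_q^{(r)}$ is the only extremal $r$-graph.
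\end{thm}

The theorem fails for $k=r+1$. Arrange $n>r+1$ vertices on a circle and take the $n$ intervals of $r$ consecutive vertices as hyperedges. All degrees equal $r$, so there is no Berge star with $r+1$ edges. However, $n>p(r+1)+\binom qr$ whenever $q\ne 0$.

On the other hand, we expect that $r_0=3$ works, and we do not prove this. The cases $3\le r<r_0$ remain open. Our $r_0$ depends on an unspecified constant in a theorem of Havet, Reed, Stein and Wood \cite{HRSW}, stated below as Theorem \ref{hrsw}.

Theorem \ref{main} has a consequence for graphs. Let $\cN(K_r,G)$ be the number of $r$-cliques of $G$, and let $\ex(n,K_r,T)$ be its maximum over $T$-free graphs on $n$ vertices. Following a suggestion of Alon and Shikhelman \cite{AS}, Gerbner and Palmer \cite[Conjecture 6.5]{GPs} conjectured that $\ex(n,K_r,T)=p\binom kr+\binom qr$ for every tree $T$ with $k$ edges and all $3\le r\le k-1$. This is known for stars \cite{CD,Ch}, for paths \cite{CC}, and for trees in which about half of the vertices are leaves with a common neighbor \cite{ZP}. For arbitrary trees, Zhou and Yuan \cite{ZY} proved it for $r=k-1$ and $r=k-2\ge5$, and Cheng and Tang \cite{CT} proved it for $r\ge(2k+1)/3$. The best general result that we know of is the following.

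\begin{thm}[Zhao and Peng \cite{ZP}]\label{zp}
There is an absolute constant $C$ such that the conjecture holds whenever $k$ is sufficiently large and $r\ge C\log (k+1)$.
\end{thm}

The $r$-cliques of a $T$-free graph form a Berge-$T$-free $r$-graph. Hence Theorem \ref{main}, with \cite{ZY} for $r=k-1$, replaces the logarithm by a constant.

\begin{cor}\label{cliques}
Let $r_0\le r\le k-1$ and $n=pk+q$ with $0\le q<k$. Then every tree $T$ with $k$ edges satisfies $\ex(n,K_r,T)=p\binom kr+\binom qr$.
\end{cor}

For $k>r+2$ we build on the scheme of Zhao and Peng. They delete vertices of small degree, bound the maximum degree of what is left by Theorem \ref{hrsw}, and then remove a closed neighborhood. They compare the cost of all the deleted vertices with the loss caused by a single missing edge, and this produces the logarithm. Our main new tool is Lemma \ref{attach}. It bounds the number of edges between a nearly complete subgraph and the deleted vertices by a constant times the number of edges missing from that subgraph, so the two quantities can be compared on the same scale.

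From now on, $T$ is a tree with $k$ edges. The words ``$r$ is large'' mean that $r$, and therefore $k$, exceeds an absolute constant. We will prove the following statement.

\begin{prop}\label{key}
Let $r$ be large, $k\ge r+2$, and $n=pk+q$ with $p\ge1$ and $0\le q<k$. If an $n$-vertex Berge-$T$-free $r$-graph $\cH$ has no component with exactly $k$ vertices, then $e(\cH)<p\binom kr+\binom qr$.
\end{prop}

This implies Theorem \ref{main}. The $r$-graph $pK_k^{(r)}\cup K_q^{(r)}$ is Berge-$T$-free, as its components have at most $k$ vertices. Conversely, let $\cH$ be Berge-$T$-free with $a$ components of order $k$, each of which has at most $\binom kr$ hyperedges. If $a<p$, then Proposition \ref{key} applied to the rest of $\cH$ gives $e(\cH)<p\binom kr+\binom qr$. If $a=p$, then $\cH$ is contained in a copy of $pK_k^{(r)}\cup K_q^{(r)}$.

We prove Proposition \ref{key} for $k=r+2$ in Section \ref{smallk} and for $k>r+2$ in Section \ref{bigk}. The two proofs are independent.

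\section{Proof of Theorem \ref{main} for $k=r+2$}\label{smallk}

Call a pair of vertices \textit{heavy} if it lies in at least $k$ hyperedges. When we look for a Berge-$T$, the edges of $T$ that are mapped to heavy pairs can be represented last, one at a time, since at most $k-1$ hyperedges are in use at each step.

\begin{lemma}\label{sparse}
Let $k=r+2$, and let $\cH$ be a Berge-$T$-free $r$-graph with no component of order $k$. Then every set of at most $k$ vertices contains fewer than $3k$ hyperedges.
\end{lemma}

\begin{proof}[\bf Proof]
A set of fewer than $k$ vertices contains at most $r+1$ hyperedges. Suppose that a $k$-set $U$ contains at least $3k$ hyperedges. Each of them is determined by the two vertices of $U$ that it omits, so at most $2k-3$ of them fail to contain a given pair of $U$. Thus every pair of $U$ is heavy. Since $U$ is not a component, some hyperedge $h$ contains a vertex $x\in U$ and a vertex $y\notin U$. Map a leaf of $T$ to $y$, its neighbor to $x$, and the other vertices to $U\setminus\{x\}$. Representing $xy$ by $h$, we obtain a Berge-$T$, a contradiction.
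\end{proof}

\begin{lemma}\label{linear}
Let $r$ be large and $k=r+2$. Let $\cH$ be an $n$-vertex Berge-$T$-free $r$-graph in which every set of at most $k$ vertices contains fewer than $3k$ hyperedges. Then $e(\cH)\le kn/5$.
\end{lemma}

\begin{proof}[\bf Proof]
Take a counterexample with the fewest vertices. Then every vertex lies in more than $k/5$ hyperedges.

Start with $W=V(\cH)$ and $\cE=E(\cH)$. As long as possible, remove from $W$ a vertex lying in fewer than $4k$ members of $\cE$, or remove from $\cE$ a hyperedge with at least $20$ vertices outside $W$. There are at most $4kn$ pairs $(v,h)$ such that $v\in h$ and $v$ was removed while $h$ was in $\cE$. Every removed hyperedge occurs in at least $20$ of these pairs, so at most $kn/5$ hyperedges are removed. Thus at the end $\cE$ is nonempty, each member of $\cE$ has at least $k-21$ vertices in $W$, and each vertex of $W$ lies in at least $4k$ members of $\cE$.

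Suppose that a Berge copy of a proper subtree of $T$ has been found, with its vertices mapped onto a set $U$, and that we wish to attach a new vertex to $v\in U\cap W$. More than $3k$ unused members of $\cE$ contain $v$. As $|U|\le k$, one of them has a vertex outside $U$, so the extension is possible. If $|U|\le k-22$, the new vertex can even be chosen in $W$. If $T$ had at least $22$ leaves, we could therefore embed its non-leaf vertices in $W$ and then attach the leaves. Hence $T$ has at most $21$ leaves. In particular, its maximum degree is at most $21$, and at least $k-39$ of its vertices have degree $2$.

Now try to embed all of $T$ in $W$, one vertex at a time. This must fail. We obtain a set $U$ with $|U|\le k$ and a family $\cF\subseteq\cE$ of $3k$ hyperedges $h$ with $h\cap W\subseteq U$. Then $|U|\ge k-21$, and each member of $\cF$ omits at most $21$ vertices of $U$. So at most $62$ vertices of $U$ are omitted by more than $k$ members of $\cF$. Let $C$ consist of $k-83$ of the other vertices of $U$. Every pair of $C$ is heavy.

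Call a hyperedge of $\cH$ \textit{near} if it has at least $k/2$ vertices in $C$, and note that all members of $\cF$ are near. Let $Z$ be the set of vertices outside $C$ that lie in at least $k/10$ near hyperedges.

\smallskip
CASE 1. $|Z|\ge84$. As $k$ is large and $T$ has bounded degree, $T$ has $84$ vertices of degree $2$ at pairwise distance at least $3$. Map them to distinct vertices of $Z$. Their $168$ neighbors are distinct. For each of the $168$ incident edges in turn, choose an unused near hyperedge containing the end in $Z$, and map the other end to an unused vertex of $C$ in this hyperedge. Map the rest of $T$ to the rest of $C$, which is possible as $|C|=k+1-84$. All remaining edges are mapped to heavy pairs, so we have a Berge-$T$.

\smallskip
CASE 2. $|Z|\le83$. Let $O=V(\cH)\setminus(C\cup Z)$. Since $|C\cup Z|\le k$, some $h\in\cF$ contains a vertex $y\in O$. It also contains a vertex $x\in C$. Every vertex of $O$ lies in more than $k/10$ hyperedges that are not near, and each such hyperedge has more than $k/2-85$ vertices in $O$.

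Root $T$ at a leaf, and let $b$ be a deepest vertex whose subtree $T_b$ has at least $84$ vertices. Then $T_b$ has at most $1+20\cdot83$ vertices, so $b$ has a parent $a$. As $k$ is large, we can greedily find a Berge-$T_b$ with all its vertices mapped into $O$ and with $b$ mapped to $y$, using only hyperedges that are not near. Map $a$ to $x$, represent $ab$ by $h$, and map the other vertices of $T-T_b$ into $C$. Again we have a Berge-$T$, a contradiction.
\end{proof}

\begin{proof}[\bf Proof of the case $k=r+2$ of Proposition \ref{key}]
We have $n<2pk$. By Lemmas \ref{sparse} and \ref{linear},
\[
e(\cH)\le \frac{kn}5<\frac{2pk^2}5\le p\binom k2=p\binom kr.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main} for $k>r+2$}\label{bigk}

We first pass to graphs. The next lemma is a variant of the matching reduction of F\"uredi, Kostochka and Luo \cite{FKL} and of Gerbner, Methuku and Palmer \cite{GMP}. We need the additional conclusion that the graph has no $K_k$.

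\begin{lemma}\label{reduce}
Let $\cH$ be an $n$-vertex Berge-$T$-free $r$-graph with no component of order $k$. Then there is a graph $G$ on $V(\cH)$ that contains neither $T$ nor $K_k$ and satisfies $e(\cH)\le \cN(K_r,G)+(k-1)n/2$.
\end{lemma}

\begin{proof}[\bf Proof]
Form a bipartite graph by joining each hyperedge to the pairs that it contains, and let $\cM$ be a maximum matching in it. The matched pairs form a $T$-free graph, so $|\cM|\le(k-1)n/2$ by Theorem \ref{es}. Let $\cB$ be the set of hyperedges that can be reached from an unmatched hyperedge by an $\cM$-alternating path, possibly of length $0$. Let the edges of $G$ be the pairs contained in members of $\cB$. Every member of $\cB$ is an $r$-clique of $G$ and every other hyperedge is matched, which gives the inequality.

There is no augmenting path, so every edge of $G$ is matched, and its partner lies in $\cB$. In particular $G$ is $T$-free. Moreover, for any hyperedge $h$, the edges of $G$ can be represented by distinct hyperedges other than $h$. For $h\notin\cB$ we use $\cM$ itself. For $h\in\cB$ we switch $\cM$ along an alternating path from an unmatched hyperedge to $h$.

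Suppose that $U$ is a $k$-clique of $G$. Since $U$ is not a component of $\cH$, some hyperedge $h$ contains a vertex $x\in U$ and a vertex $y\notin U$. Map a leaf of $T$ to $y$, its neighbor to $x$, and the other vertices to $U\setminus\{x\}$. Represent $xy$ by $h$ and the other edges by distinct hyperedges different from $h$. This is a Berge-$T$, a contradiction.
\end{proof}

To absorb the term $(k-1)n/2$, we prove Corollary \ref{cliques} with a margin.

\begin{thm}\label{graph}
Let $r$ be large, $k\ge r+3$, and $n=pk+q$ with $0\le q<k$. If an $n$-vertex graph $G$ contains neither $T$ nor $K_k$, then
\[
\cN(K_r,G)\le p\left(\binom kr-k^2\right)+\binom qr.
\]
\end{thm}

We use three known results. Below, $N[v]$ is the closed neighborhood of $v$, and $c_G(v)$ is the number of $r$-cliques of $G$ containing $v$. For $S\subseteq V(G)$, let $m(S)$ be the number of $r$-cliques of $G$ that meet $S$. For disjoint sets $A$ and $B$, let $e(A,B)$ be the number of edges between them.

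\begin{thm}[Havet, Reed, Stein and Wood {\cite[Theorem 1.3]{HRSW}}]\label{hrsw}
There is $\gamma>0$ such that, for every $k$, each graph with minimum degree at least $(1-\gamma)k$ and maximum degree at least $k$ contains every tree with $k$ edges.
\end{thm}

We fix such a $\gamma$ with $\gamma\le1/10$.

\begin{lemma}[Kruskal--Katona theorem, in the form of Lov\'asz {\cite[Problem 13.31]{Lo}}]\label{kk}
If a graph has $\binom\xi s$ cliques of order $s\ge2$, where $\xi\ge s$ is real, then it has at least $\binom\xi2$ edges.
\end{lemma}

The third result is the counting argument of Chao and Dong \cite{CD}, in the form used in \cite{ZP}. We include its short proof.

\begin{lemma}\label{cd}
For $r\ge3$, every nonempty graph $G$ has a vertex $v$ with $m(N[v])\le\binom{d(v)}r+c_G(v)$.
\end{lemma}

\begin{proof}[\bf Proof]
The sum $\sum_v\big(m(N[v])-c_G(v)\big)$ counts the pairs $(v,K)$ in which $K$ is an $r$-clique that avoids $v$ and contains a neighbor of $v$. The sum $\sum_v\binom{d(v)}r$ counts the pairs $(v,K)$ in which $K$ is any set of $r$ neighbors of $v$. Group the pairs by the set $K\cup\{v\}$. A set that contributes to the first sum consists of an $r$-clique and a vertex with $t\ge1$ neighbors in it. Its contributions to the two sums are $r+1$ and $r+1$ if $t=r$, they are $2$ and $r-1$ if $t=r-1$, and they are $1$ and $t$ otherwise. So the first sum is at most the second.
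\end{proof}

Now we come to the main lemma. Cutting a tree at a vertex and placing the larger color class of a small part outside a dense subgraph are familiar ideas; see \cite{CT,HRSW}. We combine them with Theorem \ref{es} inside a neighborhood, which lets us work with the number of missing edges in place of a minimum degree.

\begin{lemma}\label{attach}
Let $k\ge5$ and $1\le q\le k$, and let $G$ be a $T$-free graph with minimum degree at least $q$. Let $C$ be a set of at most $k$ vertices, and put $\mu=\binom k2-e(G[C])$. Then $e(C,Y)\le 11000\mu$ for every set $Y\subseteq V(G)\setminus C$ with $|Y|\le2q$.
\end{lemma}

\begin{proof}[\bf Proof]
For $x\in C$ put $a(x)=k-1-|N(x)\cap C|$ and $\rho(x)=a(x)+4\mu/k$. Since $|C|\le k$, we have $a(x)\ge 0$ and
\begin{equation}\label{sums}
\sum_{x\in C}a(x)\le2\mu,\qquad\sum_{x\in C}\rho(x)\le6\mu.
\end{equation}

\begin{clm}\label{piece}
Let $x\in C$ and suppose that $\rho:=\rho(x)\le k/10$. Then neither of the following exists.

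\textbf{(i)} A set $O\subseteq V(G)\setminus C$ such that $x$ and every vertex of $O$ have more than $6\rho$ neighbors in $O$.

\textbf{(ii)} Sets $X\subseteq C$ and $Z\subseteq V(G)\setminus C$ with $x\in X$ such that the bipartite graph $G[X,Z]$ has minimum degree greater than $6\rho$.
\end{clm}

\begin{proof}[\bf Proof of Claim]
Let $t=\lfloor2\rho\rfloor+1$. Every integer greater than $6\rho$ is at least $2t-1$. This is clear if $t=1$, and otherwise $\rho\ge1/2$ and $2t-1\le4\rho+1\le6\rho$.

Root $T$ arbitrarily, and let $u$ be a deepest vertex with at least $t$ proper descendants. The subtree of each child of $u$ has at most $t$ vertices. Taking these subtrees one at a time, we obtain a union $F$ of components of $T-u$ whose order $s$ satisfies $t\le s\le2t-1$. In particular, $s>2\rho$ and $\lfloor s/2\rfloor\le2\rho$. Also, the degrees in \textbf{(i)} and \textbf{(ii)} are at least $s$.

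We map $u$ to $x$ and extend this to an embedding of $T[V(F)\cup\{u\}]$ with at most $s/2$ vertices of $F$ in $C$. In case \textbf{(i)}, we embed $F$ greedily in $O$.

In case \textbf{(ii)}, assign to $X$ the smaller color class of each component of $F$, and assign to $Z$ the other class. Ties are broken arbitrarily, and a one-vertex component is assigned to $Z$. Embed the vertices one at a time, each after its parent. If a vertex and its parent lie on different sides, then at most $s-1$ vertices on the required side are occupied, so a free neighbor exists. The only other possibility is a child of $u$ that is assigned to $X$. In that case $s\ge2$, so $\rho\ge1/2$. Since $|X|>6\rho$ and $x$ has at most $a(x)\le\rho$ non-neighbors in $C\setminus\{x\}$, it has more than $5\rho-1\ge3\rho$ neighbors in $X$. At most $2\rho$ vertices of $F$ are assigned to $X$, so again a free neighbor exists.

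In both cases, let $L$ be the set of unused neighbors of $x$ in $C$. Then
\[
|L|\ge k-1-a(x)-\lfloor s/2\rfloor\ge k-1-3\rho\ge k/2.
\]
At most $\mu$ pairs of $L$ are non-adjacent, so $G[L]$ has average degree at least
\[
|L|-1-\frac{4\mu}k\ge k-2-\rho-\frac s2>k-s-2.
\]
By Theorem \ref{es}, $G[L]$ contains every tree on $k-s$ vertices, and hence every forest on $k-s$ vertices. In particular it contains $T-u-V(F)$. All vertices of $L$ are adjacent to $x$, so $G$ contains $T$, a contradiction.
\end{proof}

We continue with the proof of the lemma. Let $Z_0$ be the set of vertices outside $C$ with more than $q/4$ neighbors in $C$. We first show that
\begin{equation}\label{strong}
e(C,Z)\le1152\mu\qquad\text{whenever $Z\subseteq Z_0$ and $|Z|\le2q$.}
\end{equation}
In $G[C,Z]$, repeatedly delete a vertex $x\in C$ of current degree at most $96\rho(x)$, or a vertex of $Z$ of current degree at most $q/8$. Suppose that a nonempty graph remains. It has no isolated vertex, so it meets $C$. Let $x$ be a remaining vertex of $C$ with $\rho(x)$ smallest. Then $96\rho(x)<|Z|\le2q$, so $\rho(x)<q/48\le k/10$. All remaining degrees exceed $6\rho(x)$, contrary to Claim \ref{piece} \textbf{(ii)}. Hence every vertex is deleted, and \eqref{sums} gives
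\[
e(C,Z)\le576\mu+|Z|q/8\le576\mu+e(C,Z)/2.
\]
This proves \eqref{strong}. In particular, $e(C,Y\cap Z_0)\le1152\mu$.

It remains to bound $e(C,Y\setminus Z_0)$. Suppose first that $|Z_0|\ge q/4$. Applying \eqref{strong} to $\lceil q/4\rceil$ vertices of $Z_0$, we get $q^2/16\le1152\mu$. Thus $e(C,Y\setminus Z_0)\le2q\cdot q/4\le9216\mu$.

Suppose next that $|Z_0|<q/4$, and let $O=V(G)\setminus(C\cup Z_0)$. Every vertex of $O$ has more than $q/2$ neighbors in $O$. By Claim \ref{piece} \textbf{(i)}, a vertex $x\in C$ with $\rho(x)<q/48$ has at most $6\rho(x)$ neighbors in $O$. Any other $x\in C$ has at most $2q\le96\rho(x)$ neighbors in $Y$. So $e(C,Y\setminus Z_0)\le576\mu$ by \eqref{sums}. In both cases $e(C,Y)\le11000\mu$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{graph}]
Put $M=\binom{k-1}{r-1}$, so that $\binom kr=kM/r$. Since $r$ is large and $k\ge r+3$, we have
\begin{equation}\label{margin}
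\binom{k-2}{r-2}\ge\binom{k-3}{r-3}\ge\binom{k-3}3\ge100k^2.
\end{equation}
Define $\phi(s)=\binom sr$ for $0\le s<k$ and $\phi(k)=\binom kr-k^2$. By \eqref{margin}, we have $\phi(k)\ge0.99\binom kr$ and $\phi(k)-\phi(k-1)\ge\binom{k-2}{r-1}$. So the increments of $\phi$ are nondecreasing. Let $f(pk+q)=p\phi(k)+\phi(q)$, which is well defined for $0\le q\le k$. We must show that $\cN(K_r,G)\le f(n)$. The increments of $f$ repeat those of $\phi$ with period $k$, and $\phi(s)$ is the sum of the $s$ smallest increments of $\phi$. Hence
\begin{equation}\label{super}
f(n)-f(n-s)\ge\phi(s)\qquad\text{for $0\le s\le\min\{k,n\}$.}
\end{equation}

Let $G$ be a counterexample with the fewest vertices. The bound is trivial for $n<k$. It holds for $n=k$, because a missing edge lies in $\binom{k-2}{r-2}\ge k^2$ sets of size $r$. So $n>k$, and for the rest of the proof we write $n=pk+q$ with $p\ge1$ and $1\le q\le k$. By minimality,
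\begin{equation}\label{minimal}
m(S)>f(n)-f(n-|S|)\qquad\text{for every nonempty $S\subseteq V(G)$.}
\end{equation}
In particular, every vertex lies in more than $\phi(q)-\phi(q-1)$ cliques of order $r$. This number equals $\binom{q-1}{r-1}$ if $q<k$, and is at least $\binom{k-2}{r-1}$ if $q=k$. Thus $G$ has minimum degree at least $\min\{q,k-1\}$.

\smallskip
CASE 1. $q\ge(1-\gamma)k$. As $k$ is large, the minimum degree is at least $(1-\gamma)k$. By Theorem \ref{hrsw}, the maximum degree is at most $k-1$. Take the vertex $v$ given by Lemma \ref{cd}. If $d(v)\le k-2$, then $m(N[v])\le\binom{d(v)+1}r=\phi(|N[v]|)$. If $d(v)=k-1$, then two neighbors of $v$ are non-adjacent, as $G$ has no $K_k$. So $c_G(v)\le M-\binom{k-3}{r-3}$, and $m(N[v])\le\phi(k)$ by \eqref{margin}. Either conclusion contradicts \eqref{super} and \eqref{minimal}.

\smallskip
CASE 2. $q<(1-\gamma)k$. Now the minimum degree is at least $q$. Put $d_0=(1-\gamma/2)k$ and $\eps=(1-\gamma/4)^{r-2}$. As $r$ is large, we have $r\eps\le10^{-6}$ and $d_0/(k-2)\le1-\gamma/4$. Therefore every integer $0\le d\le d_0$ satisfies
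\begin{equation}\label{small}
\binom d{r-1}\le\eps M\qquad\text{and}\qquad\binom d{r-2}\le\eps\binom{k-2}{r-2}\le\frac{\eps rM}k.
\end{equation}

Delete vertices of current degree at most $d_0$ one at a time, as long as possible. Let $Y$ be the set of deleted vertices and let $D=G-Y$. Each deletion destroys at most $\eps M$ cliques of order $r$. By the convexity of $\phi$,
\[
f(n)-f(n-2q)=\phi(q)+\phi(k)-\phi(k-q)\ge\frac qk\,\phi(k)\ge\frac{0.99\,qM}r>2q\eps M.
\]
If $|Y|\ge2q$, then the first $2q$ deleted vertices would violate \eqref{minimal}. So $|Y|<2q<n$, and $D$ is nonempty. Its minimum degree exceeds $d_0$, so its maximum degree is at most $k-1$ by Theorem \ref{hrsw}.

Choose $v\in V(D)$ with $c_D(v)$ as large as possible, and write $c_D(v)=(1-\lambda)M$. Let $C$ be the closed neighborhood of $v$ in $D$, so $|C|\le k$. Put $\mu=\binom k2-e(G[C])$. Since $\mu\ge\binom k2-\binom{|C|}2\ge(k-|C|)k/2$, we have
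\begin{equation}\label{order}
k-|C|\le2\mu/k.
\end{equation}

\begin{clm}\label{defect}
We have $\lambda\binom kr\ge100k^2$ and $\mu\le7\lambda k^2/r$.
\end{clm}

\begin{proof}[\bf Proof of Claim]
The graph $G[C\setminus\{v\}]$ has at most $k-1$ vertices and is not $K_{k-1}$. So it is a subgraph of $K_{k-1}$ with one edge removed. Thus $\lambda M\ge\binom{k-3}{r-3}$, and the first inequality follows from \eqref{margin}.

Next,
\[
\cN(K_r,D)>p\phi(k)-2k\eps M\ge0.9p\binom kr,
\]
and $D$ has at most $2pk$ vertices. By averaging, $1-\lambda\ge0.45$. Write $c_D(v)=\binom\xi{r-1}$ with real $\xi$ satisfying $r-1\le\xi\le k-1$. Then
\[
1-\lambda\le\left(\frac\xi{k-1}\right)^{r-1}\le\exp\left(-\frac{(r-1)(k-1-\xi)}k\right).
\]
As $-\ln(1-\lambda)\le\lambda/(1-\lambda)\le3\lambda$, this gives $k-1-\xi\le3\lambda k/(r-1)$.

The graph $G[C\setminus\{v\}]$ has $\binom{k-1}2-\mu+(k-|C|)$ edges, which is at most $\binom{k-1}2-\mu/2$ by \eqref{order}. It has $c_D(v)$ cliques of order $r-1$, so by Lemma \ref{kk} it has at least $\binom\xi2$ edges. Hence
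\[
\frac\mu2\le\binom{k-1}2-\binom\xi2\le k(k-1-\xi)\le\frac{3\lambda k^2}{r-1},
\]
and the second inequality follows.
\end{proof}

We now find a set that violates \eqref{minimal}. As before, let $a(x)=k-1-|N(x)\cap C|$ for $x\in C$, so that $\sum_{x\in C}a(x)\le2\mu$. Since $D$ has maximum degree at most $k-1$, each $x\in C$ has at most $a(x)$ neighbors in $V(D)\setminus C$. In particular, $e(C,V(D)\setminus C)\le2\mu$. Define
\[
S=\{x\in C: a(x)\le k/4\},\qquad W=C\cup\{y\in V(D)\setminus C:|N(y)\cap C|\ge k/2\},
\]
and put $j=k-|S|$. We have $|C\setminus S|\le8\mu/k$ and $|W\setminus C|\le4\mu/k$. By \eqref{order} and Claim \ref{defect},
\begin{equation}\label{sizes}
j\le\frac{10\mu}k\le\frac{70\lambda k}r\le\frac{\gamma k}2,\qquad|W|\le k\left(1+\frac{28\lambda}r\right).
\end{equation}
In particular, $S$ is nonempty. The $r$-cliques of $G$ that meet $S$ are of three kinds.

\textbf{(i)} \textit{Cliques contained in $W$.} By the choice of $v$, their number is at most
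\[
\frac{|W|(1-\lambda)M}r\le\left(1-\lambda+\frac{28\lambda}r\right)\binom kr.
\]

\textbf{(ii)} \textit{Cliques contained in $D$ but not in $W$.} Such a clique contains an edge $xy$ with $x\in S$ and $y\in V(D)\setminus W$. There are at most $2\mu$ such edges. The vertices $x$ and $y$ have fewer than $k/2$ common neighbors in $C$ and at most $a(x)\le k/4$ in $V(D)\setminus C$, so at most $d_0$ in $D$. By \eqref{small}, there are at most $2\mu\cdot\eps rM/k$ cliques of this kind.

\textbf{(iii)} \textit{Cliques meeting $Y$.} Let $y$ be the first vertex of such a clique to be deleted, and let $x$ be one of its vertices in $S$. By Lemma \ref{attach}, there are at most $11000\mu$ choices for the edge $xy$. The other $r-2$ vertices are among the at most $d_0$ neighbors that $y$ had when it was deleted. By \eqref{small}, there are at most $11000\mu\cdot\eps rM/k$ cliques of this kind.

By Claim \ref{defect}, we have $\mu\cdot\eps rM/k\le7\eps\lambda kM=7r\eps\lambda\binom kr$. As $r$ is large and $r\eps\le10^{-6}$, we conclude that
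\[
m(S)\le\left(1-\lambda+\frac{28\lambda}r+11002\cdot7r\eps\lambda\right)\binom kr\le\left(1-\frac\lambda2\right)\binom kr.
\]
On the other hand, $n-|S|=(p-1)k+q+j$, and $q+j\le d_0<k$ by \eqref{sizes}. Using \eqref{small}, \eqref{sizes} and Claim \ref{defect}, we obtain
\begin{align*}
f(n)-f(n-|S|)&=\phi(k)-\sum_{d=q}^{q+j-1}\binom d{r-1}\ge\binom kr-k^2-j\eps M\\
&\ge\left(1-\frac\lambda{100}-70\eps\lambda\right)\binom kr\ge\left(1-\frac\lambda2\right)\binom kr.
\end{align*}
This contradicts \eqref{minimal}.
\end{proof}

\begin{proof}[\bf Proof of the case $k>r+2$ of Proposition \ref{key}]
Apply Theorem \ref{graph} to the graph given by Lemma \ref{reduce}. Since $n<2pk$, we get
\[
e(\cH)\le p\binom kr+\binom qr-pk^2+\frac{(k-1)n}2<p\binom kr+\binom qr.
\]
This completes the proof of Proposition \ref{key}, and with it the proof of Theorem \ref{main}.
\end{proof}

\end{document}
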